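\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A counting proof of the asymptotic zero distribution of Jacobi-Pi\~neiro and multiple Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorems of Neuschel and Van Assche on the zeros of Jacobi-Pi\~neiro polynomials and
multiple Laguerre polynomials of the first kind, for any number $r$ of weights and all admissible parameters.
We use two relations between polynomials with shifted parameters, which make the zeros the eigenvalues of a product of $r+1$
bidiagonal matrices. We show that the limiting moments are found by choosing $m$ of the $(r+1)m$ factors in the $m$th power of this product.
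\end{abstract}

\section{Introduction and main results}

In this paper we give a new proof of two theorems of Neuschel and Van Assche \cite{NVA}, which describe how the zeros of the
Jacobi-Pi\~neiro polynomials and of the multiple Laguerre polynomials of the first kind are distributed for large diagonal multi-indices.
We compute the power sums of the zeros directly, from the orthogonality and the values of the polynomials at the origin.

Fix $r \geq 1$ and parameters $\alpha_1,\ldots,\alpha_r,\beta > -1$ with $\alpha_j - \alpha_\ell \notin \mathbb{Z}$ for $j \neq \ell$.
Take $W(x) = (1-x)^\beta$ on $I=(0,1)$ in the Jacobi-Pi\~neiro case and $W(x)=e^{-x}$ on $I=(0,\infty)$ in the Laguerre case.
For a multi-index $\vec{n}=(n_1,\ldots,n_r)$ of nonnegative integers, with size $|\vec{n}|=n_1+\cdots+n_r$, consider the conditions
\begin{equation}  \label{orth}
   \int_I Q(x)\, x^{\alpha_j+k}\, W(x)\, dx = 0, \qquad 0 \leq k < n_j, \quad 1 \leq j \leq r.
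\end{equation}
We take from \cite[\S\S 23.1.2, 23.3.2, 23.4.1]{Ismail} only the textbook facts that define the two families.
The solutions $Q$ of \eqref{orth} of degree at most $|\vec{n}|$ are the multiples of one monic polynomial of degree $|\vec{n}|$,
whose zeros are simple and lie in $I$. This polynomial, called $P_{\vec{n}}$ in the first case and $L_{\vec{n}}$ in the second,
has the Rodrigues formula
\begin{align*}
  (-1)^{|\vec{n}|} (1-x)^\beta P_{\vec{n}}(x) &= \frac{D_1 \cdots D_r\, (1-x)^{|\vec{n}|+\beta}}{\prod_{j=1}^r (|\vec{n}|+\alpha_j+\beta+1)_{n_j}}, \\
  (-1)^{|\vec{n}|} e^{-x} L_{\vec{n}}(x) &= D_1 \cdots D_r\, e^{-x},
\end{align*}
where $D_j = x^{-\alpha_j} \frac{d^{n_j}}{dx^{n_j}} x^{n_j+\alpha_j}$ and $(a)_n = a(a+1)\cdots(a+n-1)$.
We need these formulas only at $x=0$. Since $D_j x^k = (k+\alpha_j+1)_{n_j} x^k$, they give
\begin{equation}  \label{origin}
  (-1)^{|\vec{n}|} P_{\vec{n}}(0) = \prod_{j=1}^r \frac{(\alpha_j+1)_{n_j}}{(|\vec{n}|+\alpha_j+\beta+1)_{n_j}}, \qquad
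  (-1)^{|\vec{n}|} L_{\vec{n}}(0) = \prod_{j=1}^r (\alpha_j+1)_{n_j}.
\end{equation}

Both limit distributions are described by means of
\begin{equation}  \label{xhat}
   c_r = \frac{(r+1)^{r+1}}{r^r}, \qquad
   \hat{x}(\varphi) = \frac{\bigl(\sin (r+1)\varphi\bigr)^{r+1}}{\sin\varphi\, (\sin r\varphi)^r}, \quad 0 < \varphi < \frac{\pi}{r+1}.
\end{equation}
We check in Section \ref{sec:binom} that $\hat{x}$ decreases from $c_r$ to $0$. The first result is \cite[Thm.~1.1]{NVA}.
The moments of the zeros are computed in Section \ref{sec:JPmom}, and the proof is completed in Section \ref{sec:JPzero}.

\begin{theorem}  \label{thm:JP}
Denote the zeros of $P_{(n,\ldots,n)}$ by $x_{1,rn} < \cdots < x_{rn,rn}$. If $f$ is continuous on $[0,1]$, then
\[   \lim_{n\to\infty} \frac{1}{rn} \sum_{k=1}^{rn} f(x_{k,rn}) = \int_0^1 f(t) v_r(t)\, dt, \qquad v_r(t) = c_r w_r(c_r t), \]
where $w_r$ is the density on $[0,c_r]$ whose value at $\hat{x}=\hat{x}(\varphi)$ is
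\begin{equation}  \label{wr}
   w_r(\hat{x}) = \frac{r+1}{\pi\, |\hat{x}'(\varphi)|}
   = \frac{r+1}{\pi \hat{x}}\, \frac{\sin\varphi\, \sin r\varphi\, \sin(r+1)\varphi}{\Delta(\varphi)},
\end{equation}
with
\[  \Delta(\varphi) = (r+1)^2 \sin^2 r\varphi - 2r(r+1) \sin(r+1)\varphi\, \sin r\varphi\, \cos\varphi + r^2 \sin^2 (r+1)\varphi. \]
\end{theorem}

The second result is \cite[Thm.~1.2]{NVA}, and it is proved in Sections \ref{sec:MLmom} and \ref{sec:MLzero}.
We add a bound for the largest zero, which ensures that $f$ is evaluated only where it is defined.

\begin{theorem}  \label{thm:ML}
Denote the zeros of $L_{(n,\ldots,n)}$ by $x_{1,rn} < \cdots < x_{rn,rn}$. For all large $n$ they lie in $(0,c_r n]$.
If $f$ is continuous on $[0,c_r/r]$, then
\[   \lim_{n\to\infty} \frac{1}{rn} \sum_{k=1}^{rn} f\Bigl(\frac{x_{k,rn}}{rn}\Bigr) = \int_0^{c_r} f(t/r) u_r(t)\, dt, \]
where $u_r$ is the density on $[0,c_r]$ whose value at $\hat{x}=\hat{x}(\varphi)$ is
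\begin{equation}  \label{ur}
   u_r(\hat{x}) = \frac{1}{r\pi}\, \frac{(\sin r\varphi)^{r+1}}{\bigl(\sin(r+1)\varphi\bigr)^r}.
\end{equation}
\end{theorem}

For $r=1$ these are the arcsine and Marchenko-Pastur laws, and the case $r=2$ goes back to \cite{CCVA}.
The proof in \cite{NVA} starts from the explicit nearest neighbor recurrence coefficients and applies a theorem on ratio asymptotics
\cite{VAratio} off the diagonal. It then passes to the diagonal by continuity, solves an algebraic equation of degree $r+1$,
and inverts a Stieltjes transform. Mart\'{\i}nez-Finkelshtein, Morales and Perales \cite{MMP} treat more general multi-indices and
varying parameters by the theory of finite free convolution. For $\beta=0$, Van Assche \cite[\S 3.3]{VAcoef} recently obtained the
$S$-transform of the Jacobi-Pi\~neiro limit from a theorem on the coefficients of polynomials with real zeros, and he refers to
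\cite{NVA} for the density. One can also start from a differential equation, as is done in \cite{LeursVA} for a related family.
Each of these methods produces a transform of the limit, which must then be inverted.
The proof below needs no such transform, no interlacing of zeros, and no general theorem on the asymptotics of polynomials.

The ingredients have been used before. The bidiagonal factorization that we derive was given for Jacobi-Pi\~neiro polynomials with $r=2$
in \cite{AKV}, and for both families and all $r$ by Branquinho, D\'{\i}az, Foulqui\'e-Moreno, Lima and Ma\~nas \cite{BDFLM}.
For $r=2$ its entries were expressed through values at the origin in \cite{BFM}. Lima \cite{Lima} used such a factorization for
a related hypergeometric family, and found the zero distribution by following \cite{NVA}. Writing moments of zeros as traces,
and traces as sums over paths, is classical; see Hardy \cite{Hardy} for multiple orthogonal polynomials.
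For higher order three-term recurrences with nonnegative coefficients, general zero limits were proved by Loureiro and Van Assche
\cite{LoureiroVA} and by Castillo and Yakubovich \cite{CY}, the latter also by a local computation of moments.
The arc in Section \ref{sec:binom} is a translate of the one used in \cite{Neuschel} and \cite[\S 3]{NVA}, and the integral
\eqref{binom}, which we prove directly, is known from \cite[Remark~3.4]{Neuschel}.
Our contribution is to count in the bidiagonal factors of these two families. The coefficients in all $r+1$ factors have the same
asymptotic behavior, so the count is a single binomial coefficient, and both theorems follow from it.

\section{Moment asymptotics for Jacobi-Pi\~neiro polynomials}  \label{sec:JPmom}

We arrange the exponents in \eqref{orth} in one sequence by putting
\[    s_j = \alpha_j+1 \quad (1 \leq j \leq r), \qquad s_{\ell+r} = s_\ell + 1 \quad (\ell \geq 1), \]
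so that $s_\ell = \ell/r + \mathcal{O}(1)$. We say that a polynomial $Q$ satisfies \emph{condition} $\ell$ if
\[    \int_I Q(x)\, x^{s_\ell-1}\, W(x)\, dx = 0. \]
Let $0 \leq j \leq r$ and $k \geq 0$. The conditions $j+1,\ldots,j+k$ form a system \eqref{orth} for a multi-index of size $k$ and
the admissible parameters $(\alpha_{j+1},\ldots,\alpha_r,\alpha_1+1,\ldots,\alpha_j+1)$. Let $Q_k^{(j)}$ be its monic solution of degree $k$.
The diagonal polynomial is $Q_{rn}^{(0)}$.

There are numbers $a_{k,j}$ such that
\begin{align}
   x Q_k^{(r)} &= Q_{k+1}^{(0)} + a_{k,0}\, Q_k^{(0)},   \label{rel0} \\
   Q_k^{(j-1)} &= Q_k^{(j)} + a_{k,j}\, Q_{k-1}^{(j)}, \qquad 1 \leq j \leq r,  \label{relj}
\end{align}
where $Q_{-1}^{(j)}=0$ and $a_{0,j}=0$ for $j \geq 1$. Indeed, $xQ_k^{(r)} - Q_{k+1}^{(0)}$ has degree at most $k$ and, because
$s_{\ell+r}=s_\ell+1$, it satisfies the conditions $1,\ldots,k$. Hence it is a multiple of $Q_k^{(0)}$. Likewise $Q_k^{(j-1)} - Q_k^{(j)}$
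has degree at most $k-1$ and satisfies the conditions $j+1,\ldots,j+k-1$, so it is a multiple of $Q_{k-1}^{(j)}$.

To find the coefficients, set $x=0$. With $h_k^{(j)} = (-1)^k Q_k^{(j)}(0) > 0$ we get
\begin{equation}  \label{a-h}
   a_{k,0} = \frac{h_{k+1}^{(0)}}{h_k^{(0)}}, \qquad
   a_{k,j} = \frac{h_k^{(j)}}{h_{k-1}^{(j)}} \left( 1 - \frac{h_k^{(j-1)}}{h_k^{(j)}} \right) \quad (j,k \geq 1).
\end{equation}
In the Jacobi-Pi\~neiro case \eqref{origin} reads
\[   h_k^{(j)} = \prod_{\ell=j+1}^{j+k} \frac{s_\ell}{s_\ell+k+\beta}. \]
Therefore, as $k \to \infty$,
\[   \frac{h_k^{(j-1)}}{h_k^{(j)}} = \frac{s_j}{s_j+k+\beta} \cdot \frac{s_{j+k}+k+\beta}{s_{j+k}} \to 0. \]
The other quotient telescopes, since $s_\ell+1 = s_{\ell+r}$:
\[   \frac{h_{k+1}^{(j)}}{h_k^{(j)}}
     = \frac{s_{j+k+1}}{s_{j+k+1}+k+1+\beta} \prod_{\ell=j+1}^{j+r} \frac{s_\ell+k+\beta}{s_{\ell+k}+k+\beta}
     \to \frac{1}{r+1} \left( \frac{r}{r+1} \right)^r . \]
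So the $r+1$ sequences of coefficients have a common limit,
\begin{equation}  \label{JP-alim}
    \lim_{k\to\infty} a_{k,j} = \frac{1}{c_r}, \qquad 0 \leq j \leq r.
\end{equation}

Now let $x_{1,N} < \cdots < x_{N,N}$ be the zeros of $Q_N^{(0)}$. Define bidiagonal $N \times N$ matrices by their action on
$y=(y_0,\ldots,y_{N-1})^T$,
\[   (A_0 y)_k = y_{k+1} + a_{k,0}\, y_k, \qquad (A_j y)_k = y_k + a_{k,j}\, y_{k-1} \quad (1 \leq j \leq r), \]
where $y_{-1}=y_N=0$, and put $H = A_1 \cdots A_r A_0$. If $x$ is a zero of $Q_N^{(0)}$ and $q^{(j)}$ is the vector with entries
$Q_k^{(j)}(x)$, $0 \leq k < N$, then \eqref{rel0} and \eqref{relj} say that $A_0 q^{(0)} = x q^{(r)}$ and $A_j q^{(j)} = q^{(j-1)}$.
Thus $Hq^{(0)} = xq^{(0)}$, and $q^{(0)} \neq 0$ because its first entry is $1$. The $N$ distinct zeros are therefore all the
eigenvalues of $H$, and
\begin{equation}  \label{trace}
    \sum_{k=1}^N x_{k,N}^m = \tr H^m = \sum_{k=0}^{N-1} (H^m)_{k,k}.
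\end{equation}

Fix $m \geq 1$ and expand $(H^m)_{k,k}$ by the rule for matrix products. We start in row $k$ and go through the $(r+1)m$ bidiagonal
factors from left to right. In each factor we pick an entry of the current row, and its column becomes the next row.
A row offers an entry $1$ and, immediately to its left, a coefficient $a_{\ell,j}$. Picking $1$ every time would lead to column $k+m$,
since $A_0$ occurs $m$ times. Each coefficient picked instead lowers the final column by one. We return to $k$ precisely when
a coefficient is picked in $m$ of the $(r+1)m$ factors. Such a path goes up at most $m$ times and down at most $m$ times,
so it stays in $[k-m,k+m]$, and it cannot leave the matrix if $m \leq k < N-m$. We have shown:
\begin{equation}  \label{count}
\parbox{0.85\textwidth}{\emph{$(H^m)_{k,k}$ is a sum of at most $\binom{(r+1)m}{m}$ products of $m$ coefficients $a_{\ell,j}$ with
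$|\ell-k| \leq m$, and of exactly that many if $m \leq k < N-m$.}}
\end{equation}
The coefficients do not depend on $N$. By \eqref{JP-alim} these products are bounded and tend to $c_r^{-m}$ as $k \to \infty$.
The at most $2m$ exceptional values of $k$ contribute $\mathcal{O}(1)$ to \eqref{trace}, so averaging over $k$ gives
\begin{equation}  \label{JP-mom}
    \lim_{N\to\infty} \frac{1}{N} \sum_{k=1}^N x_{k,N}^m = \frac{1}{c_r^m} \binom{(r+1)m}{m}, \qquad m \geq 0,
\end{equation}
the case $m=0$ being trivial.

\section{Relation with the binomial coefficients}  \label{sec:binom}

The same binomial coefficients are the mean values of the powers of $\hat{x}$. To see this, consider the smooth arc
\[    z(\varphi) = \frac{\sin\varphi}{\sin r\varphi}\, e^{i(r+1)\varphi}, \qquad 0 \leq \varphi \leq \frac{\pi}{r+1}. \]
It runs from $1/r$ to $-1$ through the open upper half plane, and $\im (z'/z) = r+1$. Expanding
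$\sin r\varphi = \sin\bigl((r+1)\varphi-\varphi\bigr)$ gives
\begin{equation}  \label{z}
    1+z = \frac{\sin(r+1)\varphi}{\sin r\varphi}\, e^{i\varphi}, \qquad \text{hence} \qquad \hat{x} = \frac{(1+z)^{r+1}}{z}.
\end{equation}
Since $\hat{x}$ is real, the binomial theorem shows that
\[   (r+1)\, \hat{x}^m = \im \left( \hat{x}^m\, \frac{z'}{z} \right) = \sum_{p=0}^{(r+1)m} \binom{(r+1)m}{p} \im \bigl( z^{p-m-1} z' \bigr). \]
For $p \neq m$ the function $z^{p-m-1}z'$ has the primitive $z^{p-m}/(p-m)$, which is real at both ends of the arc.
Only the term $p=m$ survives integration, and so
\begin{equation}  \label{binom}
    \frac{r+1}{\pi} \int_0^{\frac{\pi}{r+1}} \hat{x}(\varphi)^m\, d\varphi = \binom{(r+1)m}{m}, \qquad m \geq 0.
\end{equation}

We also need $\hat{x}'$. For $0 < \varphi < \frac{\pi}{r+1}$, logarithmic differentiation of $\hat{x}$ in \eqref{z} gives
\[   \frac{z'}{z} = \frac{\hat{x}'}{\hat{x}}\, \frac{1+z}{rz-1}, \qquad \text{where} \qquad
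     \im \frac{1+z}{rz-1} = -\frac{(r+1) \im z}{|rz-1|^2}. \]
Take imaginary parts and write $rz-1 = r(1+z)-(r+1)$ to find
\begin{equation}  \label{deriv}
   -\frac{\hat{x}}{\hat{x}'} = \frac{\im z}{|rz-1|^2}
   = \frac{\sin\varphi\, \sin r\varphi\, \sin(r+1)\varphi}{\bigl| r e^{i\varphi} \sin(r+1)\varphi - (r+1)\sin r\varphi \bigr|^2} > 0.
\end{equation}
Hence $\hat{x}$ decreases strictly, from its value $c_r$ at $z=1/r$ to its value $0$ at $z=-1$.

\section{Proof of Theorem \ref{thm:JP}}  \label{sec:JPzero}

The last denominator in \eqref{deriv} is $\Delta(\varphi)$, so the two expressions in \eqref{wr} agree.
By the first of them, the substitution $c_r t = \hat{x}(\varphi)$ and \eqref{binom},
\[   \int_0^1 t^m v_r(t)\, dt = \frac{1}{c_r^m}\, \frac{r+1}{\pi} \int_0^{\frac{\pi}{r+1}} \hat{x}(\varphi)^m\, d\varphi
     = \frac{1}{c_r^m} \binom{(r+1)m}{m}. \]
Comparison with \eqref{JP-mom} for $N=rn$ proves the theorem when $f$ is a polynomial. All the zeros lie in $[0,1]$,
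so the Weierstrass approximation theorem extends it to every continuous $f$. \qed

\section{Moment asymptotics for multiple Laguerre polynomials of the first kind}  \label{sec:MLmom}

The proofs of \eqref{rel0}--\eqref{a-h}, \eqref{trace} and \eqref{count} did not use the form of $W$, so we keep the notation of
Section \ref{sec:JPmom} for $W(x)=e^{-x}$. Now \eqref{origin} gives $h_k^{(j)} = s_{j+1} \cdots s_{j+k}$, and \eqref{a-h} becomes
\[    a_{k,0} = s_{k+1}, \qquad a_{k,j} = s_{k+j}-s_j \quad (1 \leq j \leq r). \]
Thus there is a constant $C$ such that
\begin{equation}  \label{ML-a}
    \Bigl| a_{k,j} - \frac{k}{r} \Bigr| \leq C, \qquad k \geq 0, \quad 0 \leq j \leq r.
\end{equation}
Each product in \eqref{count} is then $(k/r)^m + \mathcal{O}(N^{m-1})$, uniformly for $0 \leq k < N$, and \eqref{trace} yields
\[   \sum_{k=1}^N x_{k,N}^m = \binom{(r+1)m}{m} \sum_{k=0}^{N-1} \Bigl( \frac{k}{r} \Bigr)^m + \mathcal{O}(N^m). \]
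Dividing by $N^{m+1}$ we obtain
\begin{equation}  \label{ML-mom}
   \lim_{N\to\infty} \frac{1}{N} \sum_{k=1}^N \Bigl( \frac{x_{k,N}}{N} \Bigr)^m = \frac{1}{r^m(m+1)} \binom{(r+1)m}{m}, \qquad m \geq 0.
\end{equation}

\section{Proof of Theorem \ref{thm:ML}}  \label{sec:MLzero}

Let $U(\varphi)$ be the right hand side of \eqref{ur}. As was noted in \cite[\S 6]{NVA}, its derivative is simple:
\begin{align*}
   U' &= \frac{r+1}{\pi}\, \frac{(\sin r\varphi)^r}{\bigl(\sin(r+1)\varphi\bigr)^{r+1}}
      \bigl( \cos r\varphi\, \sin(r+1)\varphi - \sin r\varphi\, \cos(r+1)\varphi \bigr) \\
      &= \frac{r+1}{\pi \hat{x}}.
\end{align*}
The product $\hat{x} U = \sin r\varphi\, \sin(r+1)\varphi/(r\pi \sin\varphi)$ tends to $0$ at both ends of $(0,\frac{\pi}{r+1})$.
Integration by parts and \eqref{binom} therefore give
\begin{align*}
   \int_0^{c_r} t^m u_r(t)\, dt &= -\int_0^{\frac{\pi}{r+1}} \hat{x}^m \hat{x}'\, U\, d\varphi \\
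     &= \frac{1}{m+1} \int_0^{\frac{\pi}{r+1}} \hat{x}^{m+1} U'\, d\varphi = \frac{1}{m+1} \binom{(r+1)m}{m}.
\end{align*}
Comparison with \eqref{ML-mom} for $N=rn$ proves the limit in the theorem when $f$ is a polynomial.

By the method of moments this already gives weak convergence of the scaled zeros. To allow functions that are defined only on $[0,c_r/r]$,
we show that $x_{N,N} \leq c_r N/r$ for large $N$. The Weierstrass theorem then finishes the proof as before.

Strict concavity of the square root gives
\begin{equation}  \label{concave}
   \sqrt{t} + \frac{1}{r} \sqrt{t+1} < \frac{r+1}{r} \sqrt{t+\frac{1}{r+1}}, \qquad t \geq 0.
\end{equation}
For $0 \leq k < N$ take $t = N-k-1$ if $j=0$, and $t = N-k-\frac{j}{r+1}$ if $1 \leq j \leq r$. For large $N$, all these instances of
\eqref{concave} remain true when the factor $1/r$ on the left is replaced by $|a_{k,j}|/N$. Indeed, if $N-k \geq rC$, then
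$|a_{k,j}|/N \leq 1/r$ by \eqref{ML-a}. Otherwise $t$ lies in a finite set independent of $N$, and $|a_{k,j}|/N \leq 1/r+C/N$,
so the strictness of \eqref{concave} suffices. For the positive vectors $y^{(0)},\ldots,y^{(r)}$ with entries
\[    y_k^{(j)} = N^k \sqrt{N-k-\frac{j}{r+1}}, \qquad 0 \leq k < N, \]
these inequalities give
\[   |A_0|\, y^{(0)} \leq \frac{r+1}{r}\, N\, y^{(r)}, \qquad |A_j|\, y^{(j)} \leq \frac{r+1}{r}\, y^{(j-1)} \quad (1 \leq j \leq r), \]
where absolute values and inequalities are taken entry by entry. Hence
\[   |H|\, y^{(0)} \leq \Bigl( \frac{r+1}{r} \Bigr)^{r+1} N\, y^{(0)} = \frac{c_r N}{r}\, y^{(0)}. \]
So $H$ has operator norm at most $c_rN/r$ for the vector norm $\max_k |y_k|/y_k^{(0)}$, and its eigenvalue $x_{N,N}$ obeys the same bound. \qed

\section{Concluding remarks}

The degree $N$ did not have to be a multiple of $r$, so both theorems hold along the whole stepline, with $rn$ replaced by $N$.
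The signs of the $a_{k,j}$ played no role either. This matters for general parameters: in the Laguerre case with $r \geq 2$ one has
$a_{1,1} = \alpha_2-\alpha_1$, which may be negative.

The assumption $\alpha_j-\alpha_\ell \notin \mathbb{Z}$ can be dropped if the polynomials are defined by the Rodrigues formulas and
the zeros are counted with multiplicity. The polynomials and the coefficients \eqref{a-h} are continuous in the parameters.
For each $N$ the identity $Q_N^{(0)}(x) = \det(x-H)$ therefore persists, and the zeros stay in the closure of $I$.
The computations leading to \eqref{JP-alim} and \eqref{ML-a} are unchanged.

What the argument does use is the periodicity $s_{\ell+r}=s_\ell+1$. It does not cover the off-diagonal directions
treated in \cite{MMP} and \cite{VAcoef}, which lie outside Theorems \ref{thm:JP} and \ref{thm:ML}.

\end{document}
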